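# Irreducible deformations at arbitrary roots of the Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\alpha$ be a root of multiplicity $m$ of the Alexander polynomial of a knot. We show that the associated abelian $\mathrm{SL}_n(\mathbb C)$-character is a limit of irreducible characters for $n=2$ and for $n=m+1$, with no hypothesis on the Alexander module. This never happens for $n>m+1$. In the intermediate ranks it always happens if the $(t-\alpha)$-torsion is cyclic, but we construct knots for which it fails in all of them.

## 1. Introduction

Let $K\subset S^3$ be a knot with group $\Gamma$, commutator subgroup $\Gamma'$, meridian $\mu$ and longitude $\ell$. The Alexander module is $A=H_1(\Gamma';\mathbb C)$, on which $t$ acts through conjugation by $\mu$. Write $A_\beta$ for its $(t-\beta)$-torsion. Then $m(\beta)=\dim A_\beta$ is the multiplicity of $\beta$ as a root of $\Delta_K$. Recall that $m(\beta)=m(\beta^{-1})$ and $m(\pm1)=0$.

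Let $R_n$ be the scheme of representations $\Gamma\to\mathrm{SL}_n(\mathbb C)$. Call a representation or a character **deformable** if it is a limit of irreducible ones.

Fix a root $\alpha$, an integer $n\ge2$, and $\lambda$ with $\lambda^n=\alpha$. Let $\chi_{n,\lambda}$ be the character of the abelian representation $\mu\mapsto\lambda^{-1}\mathrm{diag}(\alpha,1,\dots,1)$. Suppose $M$ is a quotient module of $A_\alpha$ of dimension $n-1$. Identify $M$ with a space of row vectors, so that $t$ acts by $v\mapsto\alpha v\xi_0$ with $\xi_0$ unipotent. Let $\bar\gamma\in M$ be the class of $\gamma\in\Gamma'$. Then
$$
\varrho_M(\gamma)=\begin{pmatrix}1&\bar\gamma\\0&\mathbf 1\end{pmatrix},\qquad
\varrho_M(\mu)=\lambda^{-1}\begin{pmatrix}\alpha&0\\0&\xi_0^{-1}\end{pmatrix}
$$
defines a metabelian representation with character $\chi_{n,\lambda}$.

### Previous results

Ben Abdelghani and Heusener [BH1] proved that if $A_\alpha$ is **cyclic** and $n=m(\alpha)+1$, then $\varrho_{A_\alpha}$ is a smooth point of $R_n$. It lies on a component of dimension $n^2+n-2$ that contains irreducible non-metabelian representations. The cases $n=2,3$ are in [HPS] and [BHJ].

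For $n=2$, the condition $\Delta_K(\lambda^2)=0$ is classically necessary for deformability. Frohman and Klassen [FK] proved sufficiency for simple roots on the unit circle and asked about multiple roots. Sufficiency is known for all simple roots [HPS], and for roots on the unit circle where the signature jumps [He, HK]. Liu [Li] recently obtained $\mathrm{SL}_2(\mathbb R)$-deformations at roots of odd order on the unit circle. There are also results for semisimple torsion [BL] and, as reported in [BHJ], unpublished rank-two results of Shors for cyclic torsion.

The other higher-rank deformation theorems [HM, HP, BH2] assume simple roots of an ordinary or twisted Alexander polynomial.

### New results

**Theorem A.** Let $K$ be any knot and $\alpha$ any root of $\Delta_K$, of multiplicity $m$.

1. If $n>m+1$, then $\chi_{n,\lambda}$ is not deformable.
2. If $n=m+1$, then $\varrho_{A_\alpha}$ is deformable. Every component of $R_n$ through it has dimension at least $n^2+n-2$. The tangent space there has dimension $n^2-1+\dim\mathrm{End}_{\mathbb C[t]}(A_\alpha)$.
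3. If $n=2$, then $\varrho_M$ is deformable for some one-dimensional quotient $M$ of $A_\alpha$.
4. Suppose $A_\alpha$ is cyclic and $2\le n\le m+1$. Let $M$ be its quotient of dimension $n-1$. At $\varrho_M$, the scheme $R_n$ is a local complete intersection of dimension $n^2+n-2$, smooth if $n=m+1$. Every component through $\varrho_M$ contains irreducible representations.

All irreducible representations with character close to $\chi_{n,\lambda}$ are non-metabelian.

The theorem of [BH1] is the case $n=m+1$ of (4). Part (2) removes the cyclicity hypothesis from its existence statement. Part (3) settles the multiple-root question for $\mathrm{SL}_2(\mathbb C)$:

**Corollary.** The abelian character $\chi_{2,\lambda}$ is a limit of irreducible $\mathrm{SL}_2(\mathbb C)$-characters if and only if $\Delta_K(\lambda^2)=0$.

The ranks $2$ and $m+1$ are the only ones in which deformability holds for all knots:

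**Theorem B.** For every $m\ge3$ there is a knot in $S^3$ with Alexander polynomial $((t-2)(2t-1))^m$ such that, for $\lambda^n=2$, the character $\chi_{n,\lambda}$ is deformable exactly when $n\in\{2,m+1\}$.

The method also applies to other abelian characters. Let $\chi_d$ be the abelian $\mathrm{SL}_n$-character, $n\geq 2$, for which $\mu$ has eigenvalues $\nu\in\Sigma$ with multiplicities $d_\nu>0$. Form the graph on $\Sigma$ with $m(\nu/\nu')$ edges between $\nu$ and $\nu'$. The vector $d$ is a **real root** of this graph if it is obtained from a unit vector by reflections
$$d_\nu\longmapsto -d_\nu+\sum_{\nu'}m(\nu/\nu')\,d_{\nu'},$$
each of which changes one coordinate.

**Theorem C.**

1. If $\chi_d$ is deformable, the graph is connected and $d_\nu\le\sum_{\nu'}m(\nu/\nu')d_{\nu'}$ for all $\nu$.
2. If $d$ is a real root, then $\chi_d$ is a limit of characters of irreducible non-metabelian representations.

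For example, $(1,\dots,1)$ is a real root of any tree; the case of a path is the existence statement of [BH2]. For two eigenvalues whose ratio is a root of multiplicity $m\ge2$, any two consecutive terms of $d_0=1$, $d_1=m$, $d_{j+1}=md_j-d_{j-1}$ form a real root. Theorem B shows that the condition in (1) is not sufficient in general.

The proofs of Theorems A and B reduce the deformation problem to one matrix equation, $uP(u)=P(u)u$.

## 2. The completed group algebra

The first lemma goes back to Stallings [St].

**Lemma 1.** Let $G$ be a group with $H_2(G;\mathbb C)=0$, and let $I\subset\mathbb CG$ be the augmentation ideal. Then $\bigoplus_j I^j/I^{j+1}$ is the tensor algebra on $I/I^2=H_1(G;\mathbb C)$.

*Proof.* Put $B=\mathbb CG$. The module $B/I^j$ has a finite filtration with trivial quotients. Hence $\mathrm{Tor}_1^B(I,B/I^j)=\mathrm{Tor}_2^B(\mathbb C,B/I^j)=0$, and multiplication $I\otimes_BI^j\to I^{j+1}$ is an isomorphism. Applying $\mathbb C\otimes_B-$ gives $(I/I^2)\otimes(I^j/I^{j+1})\cong I^{j+1}/I^{j+2}$. ∎

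The infinite cyclic cover $X_\infty$ of the knot exterior has $H_2(X_\infty;\mathbb C)=0$, so the lemma applies to $\Gamma'$. Put $\mathcal A=\varprojlim\mathbb C\Gamma'/I^j$, and keep the name $I$ for its augmentation ideal. Then $\mathcal A$ is the algebra of noncommutative power series in any elements of $I$ that lift a basis of $A$.

Conjugation by $\mu$ gives an automorphism $\phi$ of $\mathcal A$. Say that an element has **weight** $\beta$ if it lies in the generalized $\beta$-eigenspace of $\phi$ in each finite-dimensional quotient $\mathcal A/I^j$. Every element has a component of each weight, and weights multiply under products.

**Lemma 2.** There are free generators $p_i,q_i$ of $\mathcal A$, of weights $\beta_i,\beta_i^{-1}$, such that
$$\log\ell=\omega:=\sum_i[p_i,q_i].$$
In particular, $\phi(\omega)=\omega$.

This is an equivariant version of a symplectic expansion in the sense of Massuyeau [Ma].

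*Proof.* A Seifert surface $F$ expresses $\ell$ as a product of commutators in $\Gamma'$. So $\log\ell\in I^2$ is a convergent sum of algebra commutators. It has weight $1$ because $\mu$ and $\ell$ commute.

Its class in $I^2/I^3=A\otimes A$ is, up to sign, the skew form $\langle\xi\cup\eta,[F]\rangle$ on
$$A^*=H^1(X_\infty;\mathbb C)=H^1(X_\infty,\partial X_\infty;\mathbb C).$$
This form is nondegenerate by Milnor's duality theorem [Mi, §§4–5]. It is $t$-invariant and $m(\pm1)=0$. Hence we can choose generators of the stated weights with $\log\ell\equiv\sum[p_i,q_i]$ modulo $I^3$.

Suppose the error has leading term of degree $j\ge3$. That term is a sum of commutators. By the identity $[xy,z]=[x,yz]+[y,zx]$, it can be written as
$$\sum_i[p_i,q_i']+[p_i',q_i]\tag{1}$$
with $p_i',q_i'$ of degree $j-1$. Taking components, we may assume that $p_i',q_i'$ have the weights of $p_i,q_i$. Replacing the generators by $p_i+p_i'$ and $q_i+q_i'$ pushes the error into $I^{j+1}$. The process converges. ∎

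Throughout, $(\mathcal O,\mathfrak m)$ denotes a complete Noetherian local $\mathbb C$-algebra with residue field $\mathbb C$.

**Lemma 3.** Representations $\rho:\Gamma\to\mathrm{GL}_n(\mathcal O)$ whose reduction is unipotent on $\Gamma'$ correspond to pairs $(f,T)$, where $T=\rho(\mu)$ and $f:\mathcal A\to\mathrm{Mat}_n(\mathcal O)$ is a continuous homomorphism with
$$f(\phi z)=Tf(z)T^{-1}.$$
Let $\mathcal O^n=\bigoplus V_\nu$ be the $T$-invariant decomposition according to the eigenvalues of $T$ modulo $\mathfrak m$. If $z$ has weight $\beta$, then $f(z)V_\nu\subset V_{\beta\nu}$. The sets $f(\mathcal A)$ and $\rho(\Gamma')$ have the same $\mathcal O$-span.

*Proof.* Unipotence gives $\rho(I^{nj})\subset\mathrm{Mat}_n(\mathfrak m^j)$, so $\rho|_{\Gamma'}$ extends to $\mathcal A$. The correspondence follows from $\Gamma=\Gamma'\rtimes\langle\mu\rangle$. Modulo $\mathfrak m^j$, the $V_\nu$ are the generalized eigenspaces of the $\mathbb C$-linear operator $T$, and $f$ intertwines $\phi$ with $\mathrm{Ad}\,T$. This gives the assertion on weights. The last assertion holds because submodules of $\mathrm{Mat}_n(\mathcal O)$ are closed. ∎

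We use three standard facts.

- A representation with abelian character is unipotent on $\Gamma'$.
- A character is deformable exactly when some representation with that character is, because the quotient map sends closed invariant sets to closed sets.
- A representation is deformable exactly when it lifts to one over $\mathbb C[[s]]$ that is absolutely irreducible over $\mathbb C((s))$. This follows from Zariski openness of irreducibility and curve selection.

By the last fact, no convergence questions arise.

## 3. The matrix equation

Fix $\alpha$, and put $m=m(\alpha)$ and $k=n-1$. Name the generators of weight $\alpha$ and $\alpha^{-1}$ as $x_1,\dots,x_m$ and $y_1,\dots,y_m$, so that they contribute $\sum[x_i,y_i]$ to $\omega$.

Let $a\in\mathrm{Mat}_{m\times k}(\mathcal O)$ have rows $a_i$, and let $b\in\mathrm{Mat}_{k\times m}(\mathcal O)$ have columns $b_j$. Suppose $u=ab$ vanishes modulo $\mathfrak m$. Define a continuous homomorphism $f_{a,b}$ by
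$$
x_i\mapsto\begin{pmatrix}0&a_i\\0&0\end{pmatrix},\qquad
y_j\mapsto\begin{pmatrix}0&0\\b_j&0\end{pmatrix},
$$
sending all other generators to zero.

Only words that alternate between $x$'s and $y$'s can have nonzero image. Since $\alpha,1,\alpha^{-1}$ are distinct, an alternating word of weight $\alpha$ has the form $x_{i_1}y_{j_1}\cdots x_{i_r}y_{j_r}x_l$. Its image is $u_{i_1j_1}\cdots u_{i_rj_r}f_{a,b}(x_l)$. The same applies to weight $\alpha^{-1}$, and no generator has weight $1$. Hence there are $m\times m$ matrices $P(u),Q(u)$ of formal power series in the entries of $u$, independent of $k$, such that
$$f_{a,b}\circ\phi=f_{\alpha P(u)a,\ \alpha^{-1}bQ(u)}.$$
The matrix $U=P(0)$ is unipotent, and $tx_i=\alpha\sum_jU_{ij}x_j$ in $A$.

The lower right block of $f_{a,b}(\omega)$ is $-ba$. So $\phi(\omega)=\omega$ gives $bQPa=ba$. Take $k=m$, $a=\mathbf 1$ and $b=u$ over the domain $\mathbb C[[u]]$. We obtain the key identity
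$$Q=P^{-1}.$$
Consequently, for a unit $c$, the pair $f=f_{a,b}$, $T=c\,\mathrm{diag}(\alpha,\xi^{-1})$ defines a representation if and only if
$$P(u)a=a\xi,\qquad bP(u)=\xi b.\tag{2}$$

For a $k$-dimensional quotient $M$ of $A_\alpha$, let $a_0$ be the matrix whose rows are the images of the $x_i$. Its column space $W_M\subset\mathbb C^m$ is $U$-invariant, and every $U$-invariant $k$-plane arises in this way. The representation $\varrho_M$ corresponds to the solution $(a_0,0,\xi_0)$ of (2).

Consider pairs $(W,u)$, where $W\subset\mathcal O^m$ is a direct summand lifting $W_M$ and $u\in\mathrm{Mat}_m(\mathfrak m)$, such that
$$P(u)W\subset W,\qquad \mathrm{im}\,u\subset W,\qquad [u,P(u)]=0.\tag{3}$$
These are equations in $u$ and in coordinates on a Grassmannian. Let $S_M$ be the complete local ring that they define.

**Proposition 4.**

1. Each pair satisfying (3) defines a lift of $\varrho_M$ to $\mathrm{SL}_n(\mathcal O)$. If $\mathcal O$ is a domain and $u$ has rank $k$, the lift is absolutely irreducible over the fraction field.
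2. The completed local ring of $R_n$ at $\varrho_M$ is a power series ring over $S_M$ in $n^2-1$ variables.
3. The character $\chi_{n,\lambda}$ is deformable if and only if there is $u\in\mathrm{Mat}_m(s\mathbb C[[s]])$ of rank $n-1$ with $[u,P(u)]=0$. In that case some $\varrho_M$ is deformable.

*Proof.* (1) Fix $k$ independent rows of $a_0$. Let $a$ be the unique basis matrix of $W$ that agrees with $a_0$ in those rows. Define $b$ and $\xi$ by $u=ab$ and $Pa=a\xi$. Then $a(bP-\xi b)=[u,P]=0$, so (2) holds. There is a unique $c\equiv\lambda^{-1}$ with $\det T=1$.

If $u$ has rank $k$, so do $a$ and $b$. The matrices $f(x_i),f(y_j)$ then generate the full matrix algebra over the fraction field, and Lemma 3 gives irreducibility.

(2) Take any lift of $\varrho_M$. Conjugate it by a matrix congruent to $\mathbf 1$ so that the decomposition of Lemma 3 becomes $\mathcal O\oplus\mathcal O^k$. By that lemma, $f=f_{a,b}$ for some $a,b$, and $T$ is block diagonal. The remaining freedom in $\mathrm{PGL}_n$ is conjugation by $\mathrm{diag}(1,g)$, which replaces $a$ by $ag^{-1}$. Exactly one $g$ normalizes $a$ as in part (1).

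Thus lifts correspond, bijectively and naturally in $\mathcal O$, to a pair satisfying (3) together with an element of $\ker(\mathrm{PGL}_n(\mathcal O)\to\mathrm{PGL}_n(\mathbb C))$.

(3) Given $u$, let $W$ be the saturation of its image. It is $P(u)$-invariant, so part (1) applies.

Conversely, take a generically absolutely irreducible representation over $\mathbb C[[s]]$ whose reduction has character $\chi_{n,\lambda}$. By Lemma 3 we may assume $f=f_{a,b}$ and $T$ block diagonal. Here $u=ab$ vanishes at $s=0$, because each $f(x_iy_j)$ is nilpotent there. By (2), the subspaces $0\oplus\ker a$ and $\mathbb C((s))\oplus\mathrm{im}\,b$ are invariant. So $a$ is injective and $b$ is surjective over $\mathbb C((s))$, and $u$ has rank $k$. Finally, $Pu=a\xi b=uP$. ∎

## 4. Proof of Theorem A

**Part (1).** An $m\times m$ matrix has rank at most $m$. Apply Proposition 4(3).

**Part (2).** The matrix $u=s\mathbf 1$ has rank $m$ and commutes with $P(u)$. So $\varrho_{A_\alpha}$ is deformable.

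Here $S_M=\mathbb C[[u]]/([u,P(u)])$. Its tangent space is the centralizer of $U$, which gives the tangent space formula.

The variety of commuting pairs $(u,X)$ of $m\times m$ matrices is irreducible of dimension $m^2+m$ [Ge]. Its completion at $(0,U)$ is therefore equidimensional. As a set, $\mathrm{Spec}\,S_M$ is cut out of this completion by the $m^2$ equations $X=P(u)$. So all its components have dimension at least $m=n-1$. Apply Proposition 4(2).

**Part (3).** Let $Y$ be the closure of the set of pairs $(u,X)$ in which $X$ has distinct eigenvalues and $u$ is a scalar multiple of one of its rank-one spectral projections. The variety $Y$ is irreducible, being dominated by $\mathrm{GL}_m\times\mathbb C^m\times\mathbb C$. It has dimension $m^2+1$. On $Y$ we have $[u,X]=0$ and $\mathrm{rank}\,u\le1$.

Matrices with distinct eigenvalues are dense, so $Y$ contains $(0,X)$ for **every** $X$. In particular it contains $(0,U)$. By Krull's theorem, the ring
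$$\widehat{\mathcal O}_{Y,(0,U)}\big/(X-P(u))$$
has dimension at least $(m^2+1)-m^2=1$. It therefore admits a nonconstant local homomorphism to $\mathbb C[[s]]$. The ring is topologically generated by the entries of $u$, so the image $u(s)$ is nonzero. Thus $u(s)$ has rank one and commutes with $P(u(s))$. Apply Proposition 4(3).

**Part (4).** Now $U$ is a single Jordan block. For any lift $X$ of $U$, a cyclic vector identifies $\mathcal O^m$ with $\mathcal O[z]/(\det(z-X))$, where $z$ acts as $X$.

The quotient by an invariant direct summand $W$ of rank $k$ is cyclic, and free of rank $m-k$. So such summands correspond bijectively to factorizations $\det(z-X)=\eta\psi$ into monic polynomials of degrees $k$ and $m-k$, with $W=\mathrm{im}\,\psi(X)$. A matrix that commutes with $X$ and has image in $W$ is uniquely of the form $p(X)\psi(X)$, where
$$p=p_0+p_1z+\dots+p_{k-1}z^{k-1}.$$
It vanishes modulo $\mathfrak m$ exactly when $p$ does.

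For $p\equiv0$, the equation $u=(p\psi)(P(u))$ is an $\mathfrak m$-adic contraction. It has a unique power series solution $u(p,\psi)$, and $u(0,\psi)=0$. Hence
$$S_M=\mathbb C[[p,\eta,\psi]]\Big/\Big(\eta\psi-\det\big(z-P(u(p,\psi))\big)\Big).$$
The $k+m$ variables are the coefficients of $p$, of $\eta-(z-1)^k$ and of $\psi-(z-1)^{m-k}$. There are $m$ equations.

Modulo $p$ the equations say $\eta\psi=(z-1)^m$, which defines an Artinian ring. So $S_M$ is a complete intersection of dimension $k$, finite over $\mathbb C[[p]]$. If $k=m$, then $\psi=1$ and $S_M=\mathbb C[[p]]$ is smooth.

Every component of $\mathrm{Spec}\,S_M$ has dimension $k$, and so maps onto $\mathrm{Spec}\,\mathbb C[[p]]$. It therefore contains a point with $p_0\ne0$ and $p_1=\dots=p_{k-1}=0$. At that point $u=p_0\psi(P(u))$ has rank $k$. Parts (1) and (2) of Proposition 4 give the assertions.

**The deformations are non-metabelian.** We follow [BH1]. An irreducible metabelian representation of rank at least $2$ has $\mathrm{tr}\,\rho(\mu)=0$ [BF]. But $\chi_{n,\lambda}(\mu)=\lambda^{-1}(\alpha+n-1)$ is nonzero, because $\Delta_K(1-n)\equiv\Delta_K(1)=\pm1\pmod n$ when $\Delta_K$ is normalized in $\mathbb Z[t]$. ∎

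## 5. Proof of Theorem C

**Part (1).** Take a generically absolutely irreducible representation over $\mathbb C[[s]]$ whose reduction has character $\chi_d$. Apply Lemma 3 and extend scalars to $\mathbb C((s))$. The sum of the $V_\nu$ over a connected component of the graph is invariant, so the graph is connected.

The sum of the images of the $f(z)$, $z\in I$, is invariant. It is nonzero because the representation is non-abelian, so it is the whole space. It is also the sum of the images of the generators. Hence $V_\nu$ is spanned by the subspaces $f(z)V_{\nu'}$, where $z$ is one of the $m(\nu/\nu')$ generators of weight $\nu/\nu'$. This gives the inequality.

**Part (2).** A real root has coprime entries. So we can choose pairwise distinct numbers $\zeta_\nu$ with $\zeta\cdot d=0$ and $\zeta\cdot e\ne0$ for all integer vectors $0\le e\le d$ other than $0$ and $d$.

Write $\mathbb C^n=\bigoplus\mathbb C^{d_\nu}$, regard $\zeta$ as a block scalar matrix, and put $G=\prod\mathrm{GL}_{d_\nu}$. Let $\mathcal N$ be the scheme of assignments $z\mapsto Z_z$ of matrices to the generators such that a generator of weight $\beta$ maps block $\nu$ to block $\beta\nu$, and
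$$\sum[Z_{p_i},Z_{q_i}]=\zeta.$$
This is the representation scheme of a deformed preprojective algebra of our graph.

We use the following case of Crawley-Boevey's theorem [CB, Theorem 1.2]. If $d$ is a positive real root with $\zeta\cdot d=0$, and $d$ is not a sum of two or more positive roots orthogonal to $\zeta$, then $\mathcal N$ is nonempty, reduced and irreducible of dimension $\sum d_\nu^2-1$.

Every point of $\mathcal N$ is an irreducible tuple. Indeed, an invariant subspace is preserved by $\zeta$ and hence graded, and taking traces shows that its dimension vector is orthogonal to $\zeta$. So $G/\mathbb C^*$ acts freely. All orbits then have full dimension, and $\mathcal N\cong G/\mathbb C^*$.

Pick $Z\in\mathcal N(\mathbb C)$ and define $f(z)=sZ_z$ on generators. Then $f(\phi z)=sZ'_z(s)$ for some matrices $Z'_z(s)$. Since $\phi$ preserves weights and fixes $\omega$, we have $Z'\in\mathcal N(\mathbb C[[s]])$. Hence $Z'=TZT^{-1}$ for some $T\in G(\mathbb C[[s]])$.

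By Lemma 3, $(f,T)$ is a generically absolutely irreducible representation. It is non-metabelian, since $\ell\in\Gamma''$ maps to $\exp(s^2\zeta)\ne\mathbf 1$.

At $s=0$ it is abelian. Let $D$ act as $\nu$ on block $\nu$. On the span of the $Z_z$ of weight $\beta$, the operator $\mathrm{Ad}(D^{-1}T(0))$ is induced by $\beta^{-1}t$, so it is unipotent. The $Z_z$ generate the matrix algebra, so this operator is unipotent on all matrices. Thus $D^{-1}T(0)$ has a single eigenvalue. After multiplying $T$ by a scalar power series, we have $\det T=1$ and the character at $s=0$ is $\chi_d$. ∎

## 6. Proof of Theorem B

Fix $m\ge3$ and $\alpha=2$. By Theorem A and Proposition 4, it suffices to find a knot for which every solution $u\in\mathrm{Mat}_m(s\mathbb C[[s]])$ of $[u,P(u)]=0$ with $\det u=0$ has rank at most one.

We define a class of Seifert surfaces for which the equation has a simple scaling limit. We then make this limit generic by braiding the bands.

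### 6.1. Admissible surfaces

Let $F$ be a Seifert surface consisting of a disc and $2m$ bands, whose cores $g_1,\dots,g_m,g_1',\dots,g_m'$ form a standard basis of $\pi=\pi_1F$. Let $C$ be the knot exterior cut along $F$. Label the push-offs $i_\pm:\pi\to\pi_1C$ so that $\mu\, i_+(g)\mu^{-1}=i_-(g)$. Put $\Lambda(z,z')=\mathrm{lk}(z,i_+z')$.

Set $(c_1,c_1')=(1,2)$, and $(c_j,c_j')=(2,1)$ for $j>1$. Call $F$ **admissible** if it satisfies the following two conditions.

**(a)** Its Seifert matrix is
$$\Lambda=\begin{pmatrix}0&\mathrm{diag}(c_j)\\ \mathrm{diag}(c'_j)&E_{1m}+E_{m1}\end{pmatrix}.$$

**(b)** There is a homomorphism $\theta$ from $\pi_1C$ to the free group on $e_1,\dots,e_m$ that kills the meridians of the primed bands and satisfies
$$\theta i_\pm(g_j)=1,\qquad\theta i_+(g_j')=e_j^{c_j},\qquad\theta i_-(g_j')=e_j^{c_j'}.$$

We modify surfaces by a version of Habiro's $C_r$-moves [Ha]. Choose a ball meeting $F$ in $r+1$ parallel, equally oriented pieces of bands, with meridians $\sigma_0,\dots,\sigma_r$. The bands may be prescribed arbitrarily, with repetitions. We require that strand $0$ and at least one other strand belong to primed bands.

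A **move of order $r$** inserts the zero-framed pure braid in which strand $0$ travels around the others along $[\sigma_1,[\sigma_2,\dots,\sigma_r]]^{\pm1}$. For $r=1$ this word is $\sigma_1^{\pm1}$. Deleting any strand trivializes the braid.

Let $w_j$ be the longitudes of this braid, written as words in the $\sigma_i$. By van Kampen's theorem, the old and new groups $\pi_1C$ are quotients of the group of the part outside the ball. The relations are, respectively,
$$\sigma_j^{\rm top}=\sigma_j\qquad\text{and}\qquad\sigma_j^{\rm top}=w_j\sigma_jw_j^{-1}.\tag{4}$$
A push-off acquires a conjugate of $w_j^{\pm1}$ at each passage along strand $j$.

Each $w_j$ becomes trivial when any $\sigma_i$ with $i\ne j$ is killed. Since $\theta$ kills two of the $\sigma_i$, it kills all the $w_j$. So every move preserves (b). Moves of order at least $2$ also preserve the Seifert matrix.

Admissible surfaces exist. Take the boundary connected sum of genus-one surfaces with Seifert matrices $\left(\begin{smallmatrix}0&c_j\\c_j'&0\end{smallmatrix}\right)$. Then $\pi_1C$ is a free product, and we define $\theta(\gamma)=e_j^{\mathrm{lk}(g_j,\gamma)}$ on the $j$-th factor. This gives (b). One move of order $1$ on the bands $g_1',g_m'$ then gives (a).

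For an admissible surface, $\Delta_K=((t-2)(2t-1))^m$ up to units. A direct computation shows that $2\Lambda-\Lambda^{\mathsf T}$ has nullity $m-1$. Therefore
$$N:=U-\mathbf 1\ne0.$$

### 6.2. The limit equation

Since $\Lambda$ is invertible, the maps $\pi\xrightarrow{i_+}\pi_1C\to\Gamma'$ are isomorphisms on $H_1(-;\mathbb C)$. They are therefore surjective on completed group algebras, and the composite is an isomorphism by Lemma 1. Identify all three algebras with $\mathcal A$, so that $\phi=i_+^{-1}i_-$.

Let $J\subset\mathcal A$ be the closed ideal generated by the $g_j-1$. It is the kernel of $\theta i_+$ and contains $\log\ell$. By (b), $J$ is $\phi$-invariant, and $\phi$ acts diagonally on $\mathcal A/J$ by
$$\log g_j'\mapsto(c_j'/c_j)\log g_j'.$$
The image $L$ of $J$ in $A$ is thus a $t$-invariant Lagrangian with $\dim(L\cap A_2)=m-1$ and $\dim(L\cap A_{1/2})=1$.

We can choose the generators of Lemma 2 so that $J$ is generated by
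$$y_1,x_2,\dots,x_m.$$
To see this, start with a symplectic basis in which these vectors span $L$, and lift them to elements of $J$ of the right weights. They generate $J$, since the quotient by them and the quotient by $J$ are both free on $m$ generators. At each correction step the error lies in $J$, so in (1) we may discard all terms containing none of these letters. The corrected letters then remain in $J$.

Call such generators **adapted**, and call $y_1,x_2,\dots,x_m$ the **$J$-letters**.

Put $\epsilon_1=0$, and $\epsilon_i=1$ for $i>1$. Give the variable $u_{ij}$ the **level**
$$l_{ij}=1+\epsilon_i-\epsilon_j,$$
which is the number of $J$-letters in $x_iy_j$. Levels add in monomials. Split $\mathrm{Mat}_m(\mathbb C)=\mathfrak n_+\oplus\mathfrak l\oplus\mathfrak n_-$ into the entries of levels $0,1,2$. For block sizes $(1,m-1)$, these are the upper right, block diagonal and lower left parts.

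**Lemma 5.** Every monomial of $(P-\mathbf 1)_{ij}$ has level at least $l_{ij}$. In particular, $N\in\mathfrak n_+$.

*Proof.* Write $\phi x_i=2(x_i+x_i')$ and $\phi y_i=\frac12(y_i+y_i')$. Since $\phi$ is diagonal modulo $J$, all $x_i',y_i'$ lie in $J$. Let $x_i'',y_i''$ be their parts with exactly one $J$-letter. The corresponding part of $\phi\omega=\omega$ is
$$[x_1,y_1'']-\sum_{i>1}[y_i,x_i'']=0.$$
Fix a degree. Among the words of that degree in $y_1''$ and in the $x_i''$ with $i>1$, consider those with the most letters before the $J$-letter. Their left multiples by $x_1$, respectively $y_i$, cannot cancel in this equation. So there are no such words, and $x_i''=0$ for $i>1$.

Thus every word of $x_i'$ has at least $1+\epsilon_i$ $J$-letters. Removing a final letter $x_j$ leaves at least $l_{ij}$. ∎

Define $\Psi_{ij}$ by keeping the monomials of $(P-\mathbf 1)_{ij}$ that have level exactly $l_{ij}$ and contain no variable of level $0$. This is a polynomial map
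$$\Psi:\mathfrak l\oplus\mathfrak n_-\to N+\mathfrak l+\mathfrak n_-.$$
Its $\mathfrak l$-component is linear in $v_{\mathfrak l}$. Its $\mathfrak n_-$-component is a linear function of $v_{\mathfrak n_-}$ plus a quadratic function of $v_{\mathfrak l}$.

Let $\delta_c$ multiply the $(i,j)$ entry of a matrix by $c^{l_{ij}}$. This is $c$ times a conjugation, so it preserves rank and commutation. Also $\Psi\circ\delta_c=\delta_c\circ\Psi$.

**Lemma 6.** If $[u,P(u)]=0$ has a solution in $\mathrm{Mat}_m(s\mathbb C[[s]])$ of rank strictly between $1$ and $m$, then there is $v\in\mathfrak l\oplus\mathfrak n_-$ with
$$v\ne0,\qquad\det v=0,\qquad[v,\Psi(v)]=0.\tag{5}$$

*Proof.* Since the rank exceeds $1$, some entry of positive level is nonzero. Let $\kappa$ be the minimum of $\mathrm{ord}_s(u_{ij})/l_{ij}$ over the entries of positive level, and put $c=s^{-\kappa}$. Then $\delta_cu$ has entries in $\mathbb C[[s^{1/2}]]$. Its value $v$ at $s=0$ is nonzero and singular, and lies in $\mathfrak l\oplus\mathfrak n_-$.

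By Lemma 5, $\delta_c(P(u)-\mathbf 1)$ also has entries in $\mathbb C[[s^{1/2}]]$, and its value at $s=0$ is $\Psi(v)$. The two matrices commute. ∎

### 6.3. The effect of a move

For a move of order $r\in\{3,5\}$, let $z_j\in A$ be the class of $\sigma_j$. Put
$$H=z_0\,[z_1,[z_2,\dots,z_r]]\in A^{\otimes r+1},$$
regarded as a homogeneous polynomial in the generators. Then $\mathrm{tr}f_{a,b}(H)$ is a homogeneous polynomial $H(u)$ of degree $(r+1)/2$ in $u=ab$. Write $(\nabla H)_{ij}=\partial H/\partial u_{ji}$.

**Lemma 7.** After the move there are adapted generators, with the same classes in $A$, for which
$$P^{\rm new}=P\pm U\nabla H+(\text{terms of degree}\ge(r+1)/2).$$
Both signs can be realized.

*Proof.* For a linear form $\eta$, write
$$\partial_\eta(z_0\cdots z_r)=\sum_i\eta(z_i)\,z_{i+1}\cdots z_rz_0\cdots z_{i-1}$$
for the cyclic derivative. For a basis letter $z$, let $\partial_z$ be the derivative along its coordinate form.

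*The longitudes.* Deleting any strand trivializes the braid. So every nonconstant monomial in the Magnus expansion of $w_j$ involves all $\sigma_i$ with $i\ne j$. Hence $w_j$ lies in the $r$-th lower central subgroup, and its degree-$r$ term $\bar w_j$ is multilinear in those letters.

The braid fixes $\sigma_0\cdots\sigma_r$, which gives $\sum[\sigma_j,\bar w_j]=0$. Equivalently, $\sum\sigma_j\bar w_j$ is invariant under cyclic rotation; this is the cyclic symmetry of Milnor's invariants. Therefore $\bar w_j=\partial_{\sigma_j}(\sigma_0\bar w_0)$. Here $\bar w_0=\pm[\sigma_1,[\sigma_2,\dots,\sigma_r]]$, with either sign available.

*The automorphism.* The two presentations (4) agree modulo the $(r+1)$-st lower central subgroup. In that quotient the $w_j$ are central. So, modulo $I^{r+1}$, both push-offs of $z\in I$ change by the same amount
$$w(z)=\pm\sum_j\mathrm{lk}(z,\sigma_j)\bar w_j=\pm\partial_{\Lambda(z,\cdot)}H.$$
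From $i_+\phi=i_-$ we get $\phi^{\rm new}z-\phi z\equiv w((1-t)z)$.

The identity $\Lambda(z',tz)=\Lambda(z,z')$ gives
$$\Lambda((1-t)z,z')=\Lambda(z',tz)-\Lambda(tz,z').$$
Up to a fixed sign this is the intersection number $\langle tz,z'\rangle$, for which $x_i,y_i$ is a symplectic basis. Thus
$$\phi^{\rm new}z\equiv\phi z+D(z)\pmod{I^{r+1}},\qquad D(z)=\pm\partial_{\langle tz,\cdot\rangle}H.$$

*The generators.* The algebra $\mathcal A$, the ideal $J$ and the element $\ell$ depend only on $\pi$, and so are unchanged. For an old generator $z$ of weight $\beta$, let $\tilde z$ be its weight-$\beta$ component for $\phi^{\rm new}$. Then $\tilde z\equiv z+\Xi(z)$ modulo $I^{r+1}$, where $\Xi(z)\in A^{\otimes r}$ has no component of weight $\beta$. If $z\in J$, then $\tilde z\in J$.

The element $\sum[\tilde x_i,\tilde y_i]-\log\ell$ lies in $I^{r+1}$ and has new weight $1$. Its term of degree $r+1$ is $\sum[\Xi x_i,y_i]+[x_i,\Xi y_i]$, which has no component of weight $1$. So that term vanishes, and the corrections in Lemma 2 do not change $\tilde z$ modulo $I^{r+1}$.

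Write $\phi z=\Phi_z(x,y)$ as a series in the old generators. Then
$$\phi^{\rm new}\tilde z-\Phi_z(\tilde x,\tilde y)\equiv D(z)+t\,\Xi(z)-\Xi(tz)\pmod{I^{r+1}}.$$
The left side has new weight $\beta$, and the last two terms have no component of weight $\beta$. So, through degree $r$, the series $\Phi_z$ changes exactly by the weight-$\beta$ part of $D(z)$.

Finally, $D(x_i)=\pm2\sum_jU_{ij}\partial_{y_j}H$. Differentiating $\mathrm{tr}f_{a,b}(H)=H(ab)$ with respect to $b_j$ shows that the upper right block of $f_{a,b}(\partial_{y_j}H)$ is the $j$-th row of $(\nabla H)a$. This proves the formula. ∎

The band meridians form a basis of $A$, and the primed ones form a basis of $L$. Hence every monomial of $H(u)$ has level at least $2$, and $(\nabla H)_{ij}$ has level at least $l_{ij}$. The term $N\nabla H$ then has too high a level to contribute to $\Psi$.

Let $\mathcal H_r$ be the complex span of the polynomials $H(u)$ arising from moves of order $r$. Their integer combinations are Zariski dense in $\mathcal H_r$. For any such combination $H$, a sequence of moves has the following effect.

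- For $r=3$, it adds $(\nabla H(v_{\mathfrak l}))_{\mathfrak l}$ to $\Psi(v)_{\mathfrak l}$. It may also change $\Psi(v)_{\mathfrak n_-}$.
- For $r=5$, it leaves $\Psi(v)_{\mathfrak l}$ unchanged and adds $(\nabla H(v_{\mathfrak l}))_{\mathfrak n_-}$ to $\Psi(v)_{\mathfrak n_-}$.

**Lemma 8.** For $0\ne v\in\mathfrak l$, the linear maps
$$\mathcal H_3\to\mathfrak l,\quad H\mapsto(\nabla H(v))_{\mathfrak l},\qquad\qquad\mathcal H_5\to\mathfrak n_-,\quad H\mapsto(\nabla H(v))_{\mathfrak n_-}$$
are surjective.

*Proof.* Let $\Theta,\Theta'$ be Lie monomials of total degree $r+1$, each containing a $J$-letter. By invariance of the trace, $\mathrm{tr}f_{a,b}(\Theta\Theta')=\pm\mathrm{tr}f_{a,b}(z_0\Theta'')$, where $z_0$ is a $J$-letter and the Lie monomial $\Theta''$ contains another. By the Jacobi identity and multilinearity, this polynomial lies in $\mathcal H_r$.

For $B\in\mathfrak l$, put $\Theta_B=\sum B_{ji}[x_i,y_j]$. Each of its terms contains a $J$-letter, and
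$$f_{a,b}(\Theta_B)=\mathrm{diag}(\mathrm{tr}(Bu),-bBa).$$

*The first map.* Taking the trace of the square shows that $\mathcal H_3$ contains $\mathrm{tr}(Bu)^2+\mathrm{tr}(BuBu)$. If $w\in\mathfrak l$ is trace-orthogonal to the image, then
$$\mathrm{tr}(Bv)\,\mathrm{tr}(Bw)+\mathrm{tr}(BvBw)=0\quad\text{for all }B\in\mathfrak l.$$
For $B$ of rank one this says $\mathrm{tr}(Bv)\,\mathrm{tr}(Bw)=0$. The rank-one matrices in a block form an irreducible variety that spans the block. So in each of the two blocks, either $v$ or $w$ vanishes. Then $BvBw=0$ for all $B\in\mathfrak l$, so $\mathrm{tr}(Bv)\,\mathrm{tr}(Bw)$ vanishes identically. Hence $w=0$.

*The second map.* Choose $B\in\mathfrak l$ of rank one with $\mathrm{tr}(Bv)\ne0$. Put $\tau=\mathrm{tr}(Bu)$, so that $BuB=\tau B$. For $j>1$, the space $\mathcal H_5$ contains
$$\mathrm{tr}f_{a,b}\big([\Theta_B,x_1][y_j,\Theta_B]\big)=\big((\tau+uB)u(\tau+Bu)\big)_{1j}=(\tau^2u+3\tau\,uBu)_{1j}.$$
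The derivatives of these polynomials at $v$, in a direction $p\in\mathfrak n_+$, are the coordinates of
$$\tau^2p+3\tau(vBp+pBv),\qquad\tau=\mathrm{tr}(Bv).$$
This operator on $\mathfrak n_+$ has eigenvalues in $\{\tau^2,4\tau^2\}$, so it is invertible. The derivatives therefore span $\mathfrak n_+^*\cong\mathfrak n_-$. ∎

### 6.4. A dimension count

Let
$$Z_0=\{(v,X):\ 0\ne v\in\mathfrak l\oplus\mathfrak n_-,\ \ \det v=0,\ \ X\in N+\mathfrak l+\mathfrak n_-,\ \ [v,X]=0\}.$$
On $Z_0$ we have $v_{\mathfrak l}\ne0$. Otherwise the lower right block of $[v,X]$ would be the product of the nonzero column $v$ and the nonzero row $N$.

We claim that
$$\dim Z_0\le m^2-m+1=\dim\mathfrak l+\dim\mathfrak n_-.\tag{6}$$
Consider all triples $(v,X,e)$ in which $v$ is singular, $X$ commutes with $v$, and $e$ is a line of row eigenvectors of $v$. Stratify them by the Jordan type of $v$.

If $v$ has $q$ distinct eigenvalues, one of them is zero, so its conjugacy class depends on $q-1$ parameters. Each class contributes $m^2$ dimensions of commuting pairs. The line $e$ contributes at most $m-q$. So the triples have dimension at most $m^2+m-1$.

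When $X$ does not preserve $e$, it induces a nonzero map $e\to\mathbb C^m/e$. Pairs consisting of a line and such a map form a homogeneous $\mathrm{GL}_m$-space of dimension $2m-2$. Since $N\ne0$, the set $Z_0$ lies in one fibre of the equivariant projection to this space. This proves (6).

Now start with any admissible surface. For $H\in\mathcal H_3$, let $Z_1(H)\subset Z_0$ be defined by
$$X_{\mathfrak l}=\Psi(v)_{\mathfrak l}+(\nabla H(v_{\mathfrak l}))_{\mathfrak l}.$$
By Lemma 8, each point of $Z_0$ imposes $\dim\mathfrak l$ independent affine conditions on $H$. By (6) and the theorem on fibre dimensions, $\dim Z_1(H)\le\dim\mathfrak n_-$ for all $H$ in a dense Zariski open set. Realize such an $H$ by moves of order $3$. For the new surface, the set
$$Z_1=\{(v,X)\in Z_0:X_{\mathfrak l}=\Psi(v)_{\mathfrak l}\}$$
has dimension at most $\dim\mathfrak n_-$.

Moves of order $5$ do not change $Z_1$. Repeat the argument on $Z_1$, using $\mathcal H_5$ and the $\mathfrak n_-$-component. We obtain an admissible surface for which $\{(v,X)\in Z_0:X=\Psi(v)\}$ is finite.

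So (5) has finitely many solutions. But its solution set is invariant under all $\delta_c$, $c\in\mathbb C^*$, and every nonzero $v\in\mathfrak l\oplus\mathfrak n_-$ has an infinite orbit. Hence (5) has no solutions.

By Lemma 6 and Proposition 4, the character $\chi_{n,\lambda}$ of the boundary knot is not deformable for $2<n<m+1$. Theorem A covers all other $n$. ∎
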